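\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,paralist}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{statements}{\begin{compactenum}[\itshape i.)]}{\end{compactenum}}

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\SP}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Alg}{\widehat{\mathcal{A}}(\mathbb{D})}
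\newcommand{\Ch}{\mathcal{E}}
\newcommand{\sn}{\mathsf{p}}
\newcommand{\Lie}{\mathscr{L}}

\title{Fréchet algebraic deformation quantization of Poincaré and Siegel disks of arbitrary dimension and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the Fréchet algebraic quantization of the Poincaré disk due to Beiser and Waldmann to the unit balls of rectangular, symmetric and antisymmetric Hilbert--Schmidt matrices of any size, finite or infinite. These include the Hilbert ball and the restricted Siegel disk. On one explicit Fréchet space the Wick star product converges for every $\hbar$ outside its poles, with a continuity estimate that depends neither on the dimension nor on the rank. The restricted symmetry group acts smoothly with an inner infinitesimal action, and we determine exactly when point evaluations are positive. In finite dimensions the algebra consists of all holomorphic functions on the complexified domain. In infinite rank a sharp threshold appears: an entire function can be applied to all linear momentum coordinates if and only if it grows at most like $\exp(c|t|^4)$.
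\end{abstract}

\tableofcontents

\section{Introduction}

A star product in the sense of \cite{BFFLS} deforms the multiplication of functions on a phase space as a formal series in $\hbar$. To give $\hbar$ a numerical value, one needs a class of functions on which the series can be summed and which is stable under the resulting product. A recurring argument for working with the series, and not with oscillatory integrals, is that it keeps its meaning for infinitely many degrees of freedom, where there is no Liouville measure; see the introductions of \cite{KRSW, Schmitt}.

To our knowledge, this advantage has so far been exploited only for phase spaces which are vector spaces, with a constant \cite{Waldmann, SW} or a linear \cite{ESW} Poisson structure. The curved examples are finite-dimensional. Beiser and Waldmann \cite{BW} constructed a Fréchet algebra for the Wick star product of \cite{BBEW} on the Poincaré disk $\DD_n \subseteq \CC^n$. They described it by a growth condition on the coefficients in an explicit basis. They also proved holomorphic dependence on $\hbar$, smoothness of the $\mathrm{SU}(1,n)$-action, and positivity of point evaluations. Kraus, Roth, Schötz and Waldmann \cite{KRSW} enlarged this algebra to all holomorphic functions on the complexification of $\DD_n$, see also \cite{SS, HMRS}. Schmitt \cite{Schmitt} obtained the corresponding result for all semisimple coadjoint orbits of finite-dimensional connected semisimple Lie groups.

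In this paper we remove the assumption of finite dimension. By Kaup's classification \cite{Kaup}, the irreducible Hermitian symmetric Hilbert manifolds of noncompact type and infinite dimension are three series of domains of Hilbert--Schmidt matrices, together with the Lie ball. The matrix domains include the Hilbert ball $\DD_\infty$, which has rank one. They also include the restricted Siegel disk \cite{Segal, Tumpach} and the phase spaces of \cite{RT}, which have infinite rank. We treat all matrix domains $\DD$, of finite or infinite dimension, at once. For the Lie ball already the second order term of the formal star product diverges, see Remark~\ref{remark:LieBall}.

Our main result is Theorem~\ref{theorem:Main}. It provides a Fréchet space $\Alg$ of real-analytic functions, independent of $\hbar$ and with seminorms $\sn_R$, on which the Wick star product converges absolutely and satisfies
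\[
    \sn_R(f \star g) \le 2\, \sn_{cR/d_\nu}(f)\, \sn_{cR/d_\nu}(g).
\]
Here $d_\nu$ is the distance of $\nu = \frac{1}{2\hbar}$ from the poles, cut off at $1$, and $c$ is an absolute constant. In finite dimensions $\Alg$ is the function space of \cite{KRSW, Schmitt}, which for $\DD_n$ properly contains that of \cite{BW}. For the Hilbert ball we obtain an expansion parallel to the one in \cite{BW}. In all cases $\Alg$ contains the momentum map of the full restricted symmetry group.

Infinite rank brings new phenomena. The poles spread over both half axes and the point evaluations cease to be positive. Above all, it is no longer possible to multiply arbitrary entire functions. Consider the components
\[
    \ell_y(z) = \tr\big(y^\dagger z(1 - z^\dagger z)^{-1}\big)
\]
of the complexified momentum map, with $y$ in the Schatten class of exponent $1 < p \le 2$, and let $\frac1p + \frac1q = 1$. Theorem~\ref{theorem:Growth} shows that an entire function $\phi$ satisfies $\phi \circ \ell_y \in \Alg$ for all such $y$ if and only if $|\phi(t)| \le c\exp(c|t|^{2q})$ for some $c$. For every other $\phi$ the series defining the star product diverges at the origin for some $y$, so no choice of topology can do better. For Hilbert--Schmidt coefficients the critical order is thus $4$, to be compared with the order $2$ of the flat case \cite{OMMY}.

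Several ingredients are known. The expansion of the star product over Young diagrams was found by Schirmer \cite{Schirmer} for Grassmannians. It is an instance of the inverse Shapovalov form of Alekseev and Lachowska \cite{AL}, whose eigenvalues are in our case given by the formula of Faraut and Korányi \cite{FK}. The comparison with differential operators in a chart goes back to Cahen, Gutt and Rawnsley \cite{CGR}. Measuring polynomials by the operator norm of their kernels is common in mean field theory \cite{AN}. The new ingredient is a weight attached to each Young diagram, and not merely to its size. This weight is almost multiplicative and compensates exactly for the smallness of the Pochhammer symbols of diagrams close to a square.

The text is arranged as follows. Section~\ref{sec:Domains} introduces the domains and the weights. Section~\ref{sec:Product} contains the continuity estimate and the main theorem. In Section~\ref{sec:Further} we discuss the symmetry, the dependence on $\hbar$ including the classical limit, and positivity. Section~\ref{sec:Growth} determines the critical growth. Some elementary estimates for Young diagrams are proved in Appendix~\ref{sec:Young}.

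\section{The domains and their symmetric tensors}
\label{sec:Domains}

\subsection{The geometry of the domains}

We start by fixing notation for some standard facts. Let each of $H_1$, $H_2$ be some $\CC^n$ or $\ell^2(\mathbb{N})$, and write $z^\dagger$ for the adjoint and $z^T$ for the transpose of a matrix. We let $E$ be one of the following spaces of Hilbert--Schmidt operators $z\colon H_2 \to H_1$, of rank $1 \le r \le \infty$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
type & condition & $r$ & $\epsilon$ & $\theta$ \\ \hline
I & none & $\min(\dim H_1, \dim H_2)$ & $1$ & $1$ \\
II & $H_1 = H_2$, $z^T = -z$ & $\lfloor \frac12 \dim H_1\rfloor$ & $1/2$ & $2$ \\
III & $H_1 = H_2$, $z^T = z$ & $\dim H_1$ & $1$ & $1/2$
\end{tabular}
\end{center}
The space $E^\dagger$ of adjoints is paired bilinearly with $E$ by $\SP{x, \xi} = \epsilon \tr(x\xi)$, and $\norm{z}^2 = \SP{z^\dagger, z}$ is the Hilbert norm on $E$. Our phase space is
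\[
    \DD = \{z \in E \mid \norm{z}_{\mathrm{op}} < 1\}
\]
with Kähler potential $-\log\Delta(z^\dagger, z)$, where $\Delta(x, \xi) = \det(1 - x\xi)^\epsilon$. Type I with $H_2 = \CC$ gives $\DD_n$ for $1 \le n \le \infty$, and type III gives the Siegel disks. A map $L\xi = L_1 \xi L_2$ on $E$ is called \emph{structural} if $L_1$, $L_2$ are bounded and, for the types II and III, $L_2 = L_1^T$.

Put $\mathsf{g} = \operatorname{diag}(-1, 1)$ on $H_1 \oplus H_2$, and consider the submultiplicative norm $\norm{U}_\res = \norm{U}_{\mathrm{op}} + \norm{[\mathsf{g}, U]}_{\mathrm{HS}}$ on block operators. Let $G$ be the Banach Lie group of invertible $U$ with $\norm{U}_\res < \infty$ and $U^\dagger \mathsf{g} U = \mathsf{g}$. For the types II and III we also require $U_{22} = \cc{U_{11}}$, and $U_{21} = -\cc{U_{12}}$ or $U_{21} = \cc{U_{12}}$, respectively. We set $G_R = \{U \in G \mid \norm{U}_\res \le R\}$, a set stable under inversion. The group acts on $\DD$ by $U(v) = (U_{11}v + U_{12})(U_{21}v + U_{22})^{-1}$.

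For $z \in \DD$ put $l_1 = (1 - zz^\dagger)^{1/2}$ and $l_2 = (1 - z^\dagger z)^{1/2}$, so that $l_1 z = z l_2$. The element
\[
    U_z = \begin{pmatrix} l_1^{-1} & 0 \\ 0 & l_2^{-1} \end{pmatrix}
    \begin{pmatrix} 1 & z \\ z^\dagger & 1 \end{pmatrix} \in G
\]
has inverse $U_{-z}$ and acts by
\begin{equation}
    \label{eq:Transvection}
    U_z(v) = l_1^{-1}(v + z)(1 + z^\dagger v)^{-1} l_2 = z + l_1 v (1 + z^\dagger v)^{-1} l_2.
\end{equation}
Every $U \in G$ equals $U_z V$ with $z = U(0)$ and a block diagonal unitary $V$, which acts as a structural isometry. If $U \in G_R$, then $\norm{z}$, $\norm{l_1^{-1}}_{\mathrm{op}}$ and $\norm{l_2^{-1}}_{\mathrm{op}}$ are at most $R$.

We describe a point $z \in \DD$ by the pair
\begin{equation}
    \label{eq:Chart}
    x = z^\dagger \in E^\dagger,
    \qquad
    \xi = z(1 - z^\dagger z)^{-1} = l_1^{-1} z l_2^{-1} \in E.
\end{equation}
The $\mathsf{g}$-orthogonal projection onto the graph of $z$ is
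\begin{equation}
    \label{eq:Projection}
    P = \begin{pmatrix} \xi \\ 1 + x\xi \end{pmatrix} \begin{pmatrix} -x & 1 \end{pmatrix}.
\end{equation}
It satisfies $P(U(z)) = U P(z) U^{-1}$, and we write $P_0 = P(0)$. Let $\mathfrak{g}$ be the Lie algebra of $G$. Up to a constant factor, the momentum map is
\begin{equation}
    \label{eq:Momentum}
    J_X = \epsilon \tr_0\big(X(P - P_0)\big)
    = \SP{X_{21} + X_{22}x - xX_{11} - xX_{12}x,\, \xi} - \SP{x, X_{12}}
\end{equation}
for $X \in \mathfrak{g}_\CC$. Here $\tr_0 Y = \tr Y_{11} + \tr Y_{22}$ is defined if $Y$ has trace class diagonal and Hilbert--Schmidt off-diagonal blocks. Since $\tr_0(UY) = \tr_0(YU)$ for $\norm{U}_\res < \infty$, the pullback under $U \in G$ is
\begin{equation}
    \label{eq:MomentumCovariant}
    U^* J_X = J_{U^{-1}XU} + J_X(U(0)).
\end{equation}
For $X \in \mathfrak{g}$ the function $J_X$ is purely imaginary on $\DD$.

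\subsection{Partitions and weights}

All tensor products are Hilbert tensor products. We abbreviate $\xi^k = \xi^{\otimes k}$ and extend the pairing and the antilinear map $\dagger$ to tensor powers. The symmetric tensors $\mathrm{S}^k E \subseteq E^{\otimes k}$ are the closed span of the $\xi^k$.

For a partition $\lambda$ of $k = |\lambda|$ we set $\tilde\lambda = \lambda$, $\tilde\lambda = (\lambda_1, \lambda_1, \lambda_2, \lambda_2, \ldots)$, and $\tilde\lambda = (2\lambda_1, 2\lambda_2, \ldots)$ for the types I, II, and III, respectively. View $E$ as a subspace of $H_1 \otimes H_2$. The symmetric group on $|\tilde\lambda|$ letters permutes the $k$ factors $H_1$ of $(H_1 \otimes H_2)^{\otimes k}$ for type I, and all $2k$ factors otherwise. Let $\Pi_\lambda$ be the symmetrizer of $E^{\otimes k}$ multiplied by the central idempotent of type $\tilde\lambda$. We use the following classical facts, see \cite{Macdonald, FK}.

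The $\Pi_\lambda$ with $|\lambda| = k$ are mutually orthogonal projections whose sum is the symmetrizer. One has $\Pi_\lambda \ne 0$ if and only if $\lambda$ has at most $r$ rows, and all sums below run over such partitions. In finite dimensions the ranges of the $\Pi_\lambda$ are irreducible and pairwise inequivalent under the group of structural isometries.

By construction, $\Pi_\lambda$ commutes with $L^{\otimes k}$ for structural $L$. It also commutes with $Q_z^{\otimes k}$ for the antilinear maps $Q_z\xi = z\xi^\dagger z$, $z \in E$. Indeed, the idempotents have real coefficients, and for type I it makes no difference on symmetric tensors whether they act on the factors $H_1$ or $H_2$.

Taking products over the boxes $(i, j)$ of the diagram, we define
\begin{equation}
    \label{eq:Weights}
    (\nu)_\lambda = \prod_{(i,j) \in \lambda} \big(\nu + (j-1) - \theta(i-1)\big),
    \qquad
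    [\lambda] = \prod_{(i,j) \in \lambda} \max(i, j),
    \qquad
    w(\lambda) = \sqrt{\frac{|\lambda|!}{[\lambda]}}.
\end{equation}
For $\dim E < \infty$ and small $x$, $\xi$, the formula of Faraut and Korányi \cite[Sect.~3]{FK} reads
\begin{equation}
    \label{eq:FK}
    \Delta(x, \xi)^{-\nu} = \sum_\lambda \frac{(\nu)_\lambda}{|\lambda|!} \SP{x^{|\lambda|}, \Pi_\lambda \xi^{|\lambda|}}.
\end{equation}
The zeros of the Pochhammer symbols $(\nu)_\lambda$ form the set
\[
    \Sigma = \{\theta i - j \mid i, j \in \mathbb{N}_0,\ i < r\}.
\]
For $r = \infty$ this is $\mathbb{Z}$ for the types I and II, and $\frac12\mathbb{Z}$ for type III. We always write $\nu = \frac{1}{2\hbar}$ and $d_\nu = \min(1, \operatorname{dist}(\nu, \Sigma))$, and we call $\hbar \ne 0$ \emph{allowed} if $\nu \notin \Sigma$. For $r = 1$ these are the allowed values of \cite{BW}. By Lemma~\ref{lemma:Young} we have, for $|\lambda| = k$,
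\begin{equation}
    \label{eq:BasicBounds}
    1 \le w(\lambda) \le \min\big(k!^{1/4}, r^{k/2}\big)
    \quad\text{and}\quad
    (d_\nu/32)^k [\lambda] \le |(\nu)_\lambda| \le (|\nu| + 2)^k [\lambda].
\end{equation}

Exponential factors will be irrelevant. We therefore write $u \lesssim v$ if $u \le c^N v$, where $c$ is an absolute constant and $N$ is the total degree in question. We write $u \approx v$ if $u \lesssim v \lesssim u$. For instance, there are at most $2^N \lesssim 1$ partitions of $N$.

\begin{lemma}
    \label{lemma:Multiplicative}
    Let $m \le 3$ and suppose that $\Pi_\rho(\Pi_{\mu_1} \otimes \cdots \otimes \Pi_{\mu_m}) \ne 0$ for partitions $\rho, \mu_1, \ldots, \mu_m$. Then, with $N = |\rho|$,
    \[
        [\rho] \approx [\mu_1] \cdots [\mu_m]
        \quad\text{and}\quad
        w(\rho) \approx w(\mu_1) \cdots w(\mu_m).
    \]
\end{lemma}
\begin{proof}
    The product of the corresponding central idempotents is nonzero. Hence the Specht module $V_{\tilde\rho}$, restricted to the Young subgroup, contains $V = V_{\tilde\mu_1} \otimes \cdots \otimes V_{\tilde\mu_m}$. By Frobenius reciprocity $V_{\tilde\rho}$ is contained in the module induced from $V$. Thus $\dim V \le \dim V_{\tilde\rho} \le 3^{|\tilde\rho|} \dim V$. The hook length formula and Lemma~\ref{lemma:Young} turn this into $[\tilde\rho] \approx \prod_i [\tilde\mu_i]$.

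    For the types II and III, each box $(i,j)$ of a partition $\lambda$ gives two boxes of $\tilde\lambda$, each contributing a factor between $\max(i,j)$ and $2\max(i,j)$. So $[\tilde\lambda] \approx [\lambda]^2$, and the first claim follows for all types. The second follows from $|\rho|! \approx \prod_i |\mu_i|!$.
\end{proof}

\section{The star product}
\label{sec:Product}

We first construct the product in the coordinates \eqref{eq:Chart}, treating $x$ and $\xi$ as independent variables. The invariant algebra is then obtained by imposing the same estimates on all translates under $G$.

\subsection{Entire functions in a chart}

A \emph{monomial of type} $(\alpha, \beta)$ is a function $\SP{x^a, A\xi^b}$ on $E^\dagger \times E$. Here $a = |\alpha|$, $b = |\beta|$, and the \emph{kernel} $A = \Pi_\alpha A \Pi_\beta$ is a bounded operator from $E^{\otimes b}$ to $E^{\otimes a}$. The kernel is determined by the function. A \emph{polynomial} is a finite sum of monomials. For every bounded $A$ the function $\SP{x^a, A\xi^b}$ is a polynomial, with kernels $\Pi_\alpha A \Pi_\beta$.

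\begin{definition}
    The space $\Ch$ consists of all series $f = \sum_{\alpha, \beta} \SP{x^{|\alpha|}, A_{\alpha\beta}\, \xi^{|\beta|}}$ of monomials of type $(\alpha, \beta)$ such that
    \begin{equation}
        \label{eq:ChartNorm}
        \norm{f}_R = \sum_{\alpha, \beta} R^{|\alpha| + |\beta|}\, w(\alpha) w(\beta) \norm{A_{\alpha\beta}} < \infty
        \quad\text{for all } R \ge 1,
    \end{equation}
    where $\norm{A_{\alpha\beta}}$ is the operator norm.
\end{definition}

This is a Fréchet space in which the polynomials are dense. Since $w \ge 1$, we have $|f(x, \xi)| \le \norm{f}_R$ for $\norm{x}, \norm{\xi} \le R$. The map $f^\sharp(x, \xi) = \cc{f(\xi^\dagger, x^\dagger)}$ replaces the kernels by their adjoints, so it preserves all the norms. The same holds for pullbacks by block diagonal elements of $G$. For $f \in \Ch$ the function
\begin{equation}
    \label{eq:Extension}
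    \tilde f(x, v) = f\big(x, v(1 - xv)^{-1}\big)
\end{equation}
is holomorphic on $\DD^\dagger \times \DD$. By the identity theorem, applied to finite matrices, the values $\tilde f(z^\dagger, z)$ determine $\tilde f$ and $f$. We may thus regard $\Ch$ as a space of functions on $\DD$ by means of \eqref{eq:Chart}.

\begin{lemma}
    \label{lemma:Fatou}
    If a bounded sequence $f_n \in \Ch$ converges pointwise on $\DD$ to $f$, then $f \in \Ch$ and $\norm{f}_R \le \sup_n \norm{f_n}_R$.
\end{lemma}
\begin{proof}
    Along a subsequence all kernels converge in the weak operator topology. The limits define an element of $\Ch$ obeying the stated bound. It is the pointwise limit of the subsequence, because boundedness of $\norm{f_n}_{2R}$ makes the tails of \eqref{eq:ChartNorm} uniformly small.
\end{proof}

\subsection{The bidifferential operators}

Through each point $(x, \xi)$ pass two leaves, on which the variable $x$ or the variable $v$ of \eqref{eq:Extension} is constant. The Wick star product pairs the Taylor coefficients along these leaves. In infinite dimensions we first have to see that they can be paired.

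\begin{lemma}
    \label{lemma:Taylor}
    Let $f, g \in \Ch$ and $(x, \xi) \in E^\dagger \times E$. There are $u_k \in \mathrm{S}^k E^\dagger$ and $v_k \in \mathrm{S}^k E$ with
    \begin{equation}
        \label{eq:Leaves}
        f(x, \xi + \eta) = \sum_k \SP{u_k, \eta^k},
        \qquad
        g\big(x + \zeta(1 + \xi\zeta)^{-1}, \xi + \xi\zeta\xi\big) = \sum_k \SP{\zeta^k, v_k}
    \end{equation}
    for small $\eta \in E$ and $\zeta \in E^\dagger$. They depend continuously on $(f, x, \xi)$ and $(g, x, \xi)$, respectively.
\end{lemma}
\begin{proof}
    Let $\norm{x}, \norm{\xi} \le R$. The binomial formula gives $\norm{u_k} \le \norm{f}_{2R}$. Now let $g = \SP{x^a, B\xi^b}$ be a monomial. The part of degree $k$ in $\zeta$ is a sum of at most $2^{a+b+k}$ terms
    \[
        \pm\SP{x_1 \otimes \cdots \otimes x_a,\, B(\xi_1 \otimes \cdots \otimes \xi_b)},
    \]
    where each $x_i$ is $x$ or some $\zeta(\xi\zeta)\cdots(\xi\zeta)$, and each $\xi_j$ is $\xi$ or $\xi\zeta\xi$. We polarize such a term in $\zeta$.

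    The map $\zeta \mapsto \xi\zeta\xi$ has Hilbert--Schmidt norm at most $2R^2$. Hence $B(\xi_1 \otimes \cdots \otimes \xi_b)$ is a Hilbert--Schmidt operator in the $s$ variables $\zeta$ it contains, that is, a bounded linear form on $(E^\dagger)^{\otimes(a+s)}$. The map $\zeta_0 \otimes \cdots \otimes \zeta_m \mapsto \zeta_0\xi\zeta_1 \cdots \xi\zeta_m$ is a partial contraction with the tensor $\xi^m$, so it has norm at most $(2R)^m$. We may compose it with the projection onto $E^\dagger$ without changing its values on the diagonal. Thus each term is a linear form on $(E^\dagger)^{\otimes k}$ of norm at most $(2R)^{a+b+k}\norm{B}$, which depends continuously on $(x, \xi)$. Summing over monomials gives $\norm{v_k} \le (4R)^k \norm{g}_{4R}$ and the continuity.
\end{proof}

\begin{definition}
    For $f, g \in \Ch$, a partition $\kappa$ of $k$, and an allowed $\hbar$ we set
    \begin{equation}
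        \label{eq:Star}
        C_\kappa(f, g)(x, \xi) = k!\, \SP{u_k, \Pi_\kappa v_k}
        \quad\text{and}\quad
        f \star g = \sum_\kappa \frac{1}{(\nu)_\kappa}\, C_\kappa(f, g).
    \end{equation}
\end{definition}

The operators $C_\kappa$ do not depend on $\hbar$, and $C_\emptyset(f, g) = fg$. The sum is finite if $f$ is a polynomial, and $1$ is a unit. At the origin, \eqref{eq:Leaves} consists of the purely holomorphic Taylor series of $f$ and the purely antiholomorphic one of $g$. For $\DD_n$ we obtain, with multiindices $Q$,
\begin{equation}
    \label{eq:BallOrigin}
    (f \star g)(0) = \sum_Q \frac{1}{Q!\, (\nu)_{|Q|}}\, \frac{\partial^{|Q|} f}{\partial z^Q}(0)\, \frac{\partial^{|Q|} g}{\partial \cc{z}^Q}(0).
\end{equation}
This is also what the structure constants of \cite{BW} give at the origin. Once invariance is established, it follows that $\star$ extends the product studied there.

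We compare $\star$ with the flat Wick product $f \circ g = \sum_s \frac{1}{s!}\SP{\partial_\xi^s f, \partial_x^s g}$. For monomials $f = \SP{x^a, A\xi^b}$ and $g = \SP{x^{a'}, B\xi^{b'}}$ it is given by
\begin{equation}
    \label{eq:Flat}
    f \circ g = \sum_s s!\binom{b}{s}\binom{a'}{s}
    \big\langle x^{a + a' - s},\, (A \otimes 1^{\otimes(a'-s)})(1^{\otimes(b-s)} \otimes B)\, \xi^{b + b' - s}\big\rangle.
\end{equation}
It describes the composition of normal ordered operators on Fock space and is therefore associative on polynomials, see \cite[Sect.~2]{AN}. Let $T$ be the linear bijection of the polynomials which multiplies a monomial of type $(\alpha, \beta)$ by $(\nu)_\beta$.

\begin{proposition}
    \label{proposition:Conjugation}
    For polynomials $f$, $g$ and allowed $\hbar$ one has $f \star g = T(T^{-1}f \circ T^{-1}g)$.
\end{proposition}
\begin{proof}
    First let $\dim E < \infty$. A factor of $f$ depending only on $x$ can be pulled out of both sides. By \eqref{eq:FK} we have $T\E^{\SP{y, \xi}} = \Delta(y, \xi)^{-\nu}$ as formal power series in $y \in E^\dagger$, and the coefficients of this series span the polynomials in $\xi$. So it suffices to take
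    \[
        f = \Delta(y, \xi)^{-\nu}
        \quad\text{and}\quad
        g = h(x)\Delta(y', \xi)^{-\nu}
    \]
    with a polynomial $h$. The right hand side is then $h(x + y)\Delta(y + y', \xi)^{-\nu}$.

    For the left hand side put $\zeta_0 = (1 - y\xi)^{-1}y$. Then $f(x, \xi + \eta) = \Delta(y, \xi)^{-\nu}\Delta(\zeta_0, \eta)^{-\nu}$, so \eqref{eq:FK} and \eqref{eq:Star} give $f \star g = \Delta(y, \xi)^{-\nu}\sum_k \SP{\zeta_0^k, v_k}$. We have $\zeta_0(1 + \xi\zeta_0)^{-1} = y$ and $\xi + \xi\zeta_0\xi = \xi(1 - y\xi)^{-1}$. Hence
    \[
        f \star g = \Delta(y, \xi)^{-\nu}\, h(x + y)\, \Delta\big(y', \xi(1 - y\xi)^{-1}\big)^{-\nu}
        = h(x + y)\Delta(y + y', \xi)^{-\nu}.
    \]

    In general, let $\pi_n$ be the structural projection which keeps the first $n$ rows and columns. Both sides are continuous in $(x, \xi)$, so we may assume that $x$ and $\xi$ are finite matrices. For large $n$ we apply the first part to the restrictions of $f$ and $g$ to the range of $\pi_n$. On the left this replaces $v_k$ by $\pi_n^{\otimes k}v_k$. On the right it inserts tensor powers of $\pi_n$ into the finitely many operator products in \eqref{eq:Flat}. Since $\pi_n \to 1$ strongly, the claim follows for $n \to \infty$.
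\end{proof}

\subsection{The continuity estimate}

The next proposition is the core of the construction.

\begin{proposition}
    \label{proposition:Estimate}
    There is an absolute constant $c_0 \ge 1$ such that for all $f, g \in \Ch$, all $\kappa$ and all $R, t \ge 1$ one has $C_\kappa(f, g) \in \Ch$ and
    \begin{equation}
        \label{eq:Estimate}
        \norm{C_\kappa(f, g)}_R \le [\kappa]\, t^{-|\kappa|}\, \norm{f}_{c_0tR}\, \norm{g}_{c_0tR}.
    \end{equation}
\end{proposition}
\begin{proof}
    By Lemma~\ref{lemma:Taylor} and the form of the norms, it suffices to treat monomials $f = \SP{x^a, A\xi^b}$ and $g = \SP{x^{a'}, B\xi^{b'}}$, of types $(\alpha, \beta)$ and $(\alpha', \beta')$. Put $N = a + b + a' + b'$. We may assume $k = |\kappa| \le b$, since otherwise $C_\kappa(f, g) = 0$. We shall show that $C_\kappa(f, g)$ is a polynomial of degree at most $N$ with
    \[
        \norm{C_\kappa(f, g)}_1 \lesssim [\kappa]\, \norm{f}_1 \norm{g}_1.
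        \tag{$*$}
    \]
    As $k \le N$, this implies \eqref{eq:Estimate}.

    We isolate $C_\kappa$ from the star product at the fixed value $\nu = \I$, for which $|(\I)_\lambda| \approx [\lambda]$ by \eqref{eq:BasicBounds}. For $\xi_0 \in E$ consider the polynomial
    \[
        f_{\xi_0}(x, \xi) = \binom{b}{k}\big\langle x^a, A\big(\xi_0^{b-k} \otimes \Pi_\kappa(\xi - \xi_0)^k\big)\big\rangle.
    \]
    It satisfies $f_{\xi_0}(x, \xi_0 + \eta) = \SP{u_k, \Pi_\kappa\eta^k}$, where $u_k$ belongs to $f$ at $(x, \xi_0)$. Therefore
    \[
        C_\kappa(f, g)(x, \xi_0) = (\I)_\kappa\, (f_{\xi_0} \star g)(x, \xi_0).
    \]
    We expand $\Pi_\kappa(\xi - \xi_0)^k = \sum_j (-1)^{k-j}\binom{k}{j}\Pi_\kappa(\xi_0^{k-j} \otimes \xi^j)$, apply Proposition~\ref{proposition:Conjugation} and \eqref{eq:Flat}, and set $\xi_0 = \xi$.

    To write down the result, we divide the tensor factors into blocks numbered $0, \ldots, 6$, of lengths
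    \[
        a, \quad b - k, \quad k - j, \quad j - s, \quad s, \quad a' - s, \quad b'.
    \]
    Then $C_\kappa(f, g)$ is the sum of the monomials with kernels
    \[
        \pm\binom{b}{k}\binom{k}{j}\binom{j}{s}\binom{a'}{s}\,
        \frac{s!\, (\I)_\kappa (\I)_\rho}{(\I)_\lambda (\I)_{\beta'}}\;
        \Pi_\sigma\, A\, \Pi_\kappa \Pi_\lambda\,
        (\Pi_{\mu_1} \otimes \cdots \otimes \Pi_{\mu_5})\, B\, \Pi_\rho \Pi_\tau.
        \tag{$**$}
    \]
    The sum runs over $j$, $s$ and the partitions $\sigma, \tau, \lambda, \rho, \mu_1, \ldots, \mu_5$. Read from right to left, the operators act as follows:
    \begin{compactitem}
    \item $\Pi_\tau$ acts on the blocks $1, 2, 3, 6$, and $\Pi_\rho$, which comes from $T$, on the blocks $3, 6$;
    \item $B$ maps block $6$ to the blocks $4, 5$, and $\Pi_{\mu_i}$ acts on block $i$;
    \item $\Pi_\lambda$, which comes from $T^{-1}$, acts on the blocks $3, 4$, and $\Pi_\kappa$ on the blocks $2, 3, 4$;
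    \item $A$ maps the blocks $1, 2, 3, 4$ to block $0$, and $\Pi_\sigma$ acts on the blocks $0, 5$.
    \end{compactitem}
    Inserting the sum over the $\Pi_{\mu_i}$ changes nothing, because the range of $B\Pi_\rho\Pi_\tau$ is symmetric within each of the five blocks.

    Operators on disjoint blocks commute, and $A = \Pi_\alpha A\Pi_\beta$ and $B = \Pi_{\alpha'}B\Pi_{\beta'}$. So if ($**$) is nonzero, Lemma~\ref{lemma:Multiplicative} applies to each of the seven configurations
    \begin{gather*}
        (\lambda; \mu_3, \mu_4), \quad
        (\kappa; \mu_2, \lambda), \quad
        (\beta; \mu_1, \kappa), \quad
        (\alpha'; \mu_4, \mu_5), \\
        (\rho; \mu_3, \beta'), \quad
        (\tau; \mu_1, \mu_2, \rho), \quad
        (\sigma; \alpha, \mu_5).
    \end{gather*}
    The first and the fifth show that the modulus of the scalar in ($**$) is
    \[
        \lesssim [\kappa]\, \frac{s!\, [\rho]}{[\lambda][\beta']}
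        \approx [\kappa]\, \frac{s!}{[\mu_4]} = [\kappa]\, w(\mu_4)^2.
    \]
    Writing $w_i = w(\mu_i)$, we also obtain
    \[
        w(\beta) \approx w_1w_2w_3w_4, \quad
        w(\alpha') \approx w_4w_5, \quad
        w(\tau) \approx w_1w_2w_3\, w(\beta'), \quad
        w(\sigma) \approx w(\alpha)\, w_5.
    \]
    Hence $w(\sigma)w(\tau)w_4^2 \approx w(\alpha)w(\beta)w(\alpha')w(\beta')$. The operator in ($**$) has norm at most $\norm{A}\norm{B}$, so every single monomial obeys the bound ($*$). There are at most $(N+1)^2 2^{9N} \lesssim 1$ of them, each of degree $N - 2s$. This proves ($*$).
\end{proof}

\begin{corollary}
    \label{corollary:ChartAlgebra}
    For allowed $\hbar$ the series \eqref{eq:Star} converges absolutely in $\Ch$ and defines an associative product. With $R' = 128\, c_0R/d_\nu$ one has $\norm{f \star g}_R \le 2\norm{f}_{R'}\norm{g}_{R'}$.
\end{corollary}
\begin{proof}
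    Take $t = 128/d_\nu$ in \eqref{eq:Estimate}. By \eqref{eq:BasicBounds} the term $\kappa$ has norm at most $4^{-|\kappa|}\norm{f}_{R'}\norm{g}_{R'}$, and $\sum_\kappa 4^{-|\kappa|} \le 2$. Associativity holds on the dense subspace of polynomials by Proposition~\ref{proposition:Conjugation}.
\end{proof}

\subsection{The algebra on the domain}

\begin{definition}
    The space $\Alg$ consists of the functions $f$ on $\DD$ such that $U^*f$ and $U^*\cc{f}$ belong to $\Ch$ for all $U \in G$, and
    \begin{equation}
        \label{eq:Seminorms}
        \sn_R(f) = \sup_{U \in G_R}\, \max\big(\norm{U^*f}_R, \norm{U^*\cc{f}}_R\big) < \infty
        \quad\text{for all } R \ge 1.
    \end{equation}
\end{definition}

Since $G_SG_R \subseteq G_{SR}$, we have
\begin{equation}
    \label{eq:Equicontinuous}
    \sn_R(\cc{f}) = \sn_R(f)
    \quad\text{and}\quad
    \sn_R(U^*f) \le \sn_{SR}(f) \quad\text{for } U \in G_S.
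\end{equation}

\begin{lemma}
    \label{lemma:Covariance}
    For $f, g \in \Alg$ and $U \in G$ one has, as functions on $\DD$,
    \[
        U^*C_\kappa(f, g) = C_\kappa(U^*f, U^*g)
        \quad\text{and}\quad
        \cc{C_\kappa(f, g)} = C_\kappa(\cc{g}, \cc{f}).
    \]
\end{lemma}
\begin{proof}
    By transitivity it suffices to prove the first identity at the origin, for all $U$, $f$, $g$. For block diagonal $U$ it holds because $\Pi_\kappa$ commutes with structural maps. So let $U = U_z$, and let $(x, \xi)$ correspond to $z$. The holomorphic extension \eqref{eq:Extension} of $U^*f$ is $(\zeta, \eta) \mapsto \tilde f(U(\zeta^\dagger)^\dagger, U(\eta))$. Put $L\eta = l_1^{-1}\eta l_2^{-1}$ and $\zeta' = l_2\zeta l_1$, so that $\SP{\zeta', L\eta} = \SP{\zeta, \eta}$.

    From \eqref{eq:Transvection} we get $1 - z^\dagger U(\eta) = l_2(1 + z^\dagger\eta)^{-1}l_2$, and hence
    \[
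        U(\eta)\big(1 - xU(\eta)\big)^{-1} = l_1^{-1}(z + \eta)l_2^{-1} = \xi + L\eta.
    \]
    Likewise $x' = U(\zeta^\dagger)^\dagger$ satisfies $1 - x'z = l_2(1 + \zeta z)^{-1}l_2$ and
    \[
        x' = x + l_2\zeta(1 + z\zeta)^{-1}l_1 = x + \zeta'(1 + \xi\zeta')^{-1},
        \qquad
        z(1 - x'z)^{-1} = \xi + \xi\zeta'\xi.
    \]
    Let $u_k$, $v_k$ be the tensors \eqref{eq:Leaves} of $f$, $g$ at $(x, \xi)$. These formulas show that the tensors of $U^*f$, $U^*g$ at the origin are $u_k \circ L^{\otimes k}$ and $(L^{-1})^{\otimes k}v_k$. As $L$ is structural, the pairing in \eqref{eq:Star} is unchanged.

    At the origin, complex conjugation turns $u_k$ into $v_k^\dagger$ and vice versa. Since $\Pi_\kappa$ is self-adjoint, the second identity holds there. By the first it holds everywhere.
\end{proof}

In particular, $\{f, g\} = \frac{2}{\I}\big(C_{(1)}(f, g) - C_{(1)}(g, f)\big)$ is the invariant Poisson bracket of the Kähler structure. If $\dim E < \infty$, we denote by $\Omega$ the conjugacy class of $P_0$ under the complexified group $G_\CC$, and we embed $\DD$ into $\Omega$ by $z \mapsto P(z)$. We can now state the main result.

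\begin{theorem}[The algebra on the domain]
    \label{theorem:Main}
    Let $\DD$ be of type I, II or III, of any dimension and rank, and let $\hbar$ be allowed.
    \begin{statements}
    \item $\Alg$ is a Fréchet space which does not depend on $\hbar$. It is closed under pointwise products and Poisson brackets, contains $J_X$ for all $X \in \mathfrak{g}_\CC$, and separates the points of $\DD$.
    \item The series \eqref{eq:Star} converges absolutely in $\Alg$ and turns it into a unital Fréchet algebra. With the absolute constant $c = 128\, c_0$ one has
        \begin{equation}
            \label{eq:MainEstimate}
            \sn_R(f \star g) \le 2\, \sn_{cR/d_\nu}(f)\, \sn_{cR/d_\nu}(g).
        \end{equation}
    \item The group $G$ acts by continuous automorphisms. For real $\hbar$ the complex conjugation is a continuous $^*$-involution.
    \item Every $f \in \Alg$ extends holomorphically to $\DD^\dagger \times \DD$, and convergence in $\Alg$ implies locally uniform convergence of the extensions. In particular, the evaluation functionals $\delta_z$ are continuous.
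    \item If $\dim E < \infty$, restriction to $\DD$ is an isomorphism of Fréchet spaces $\mathcal{O}(\Omega) \to \Alg$.
    \item If $\DD = \DD_n$ with $1 \le n \le \infty$, then $\Alg$ consists of the functions
        \begin{equation}
            \label{eq:BallExpansion}
            f(z) = \sum_{a, b = 0}^\infty \frac{\SP{(z^\dagger)^a, A_{ab}\, z^b}}{(1 - \norm{z}^2)^{\max(a, b)}}
            \quad\text{with}\quad
            \sum_{a, b} R^{a+b}\norm{A_{ab}} < \infty \text{ for all } R.
        \end{equation}
        The operators $A_{ab}\colon \mathrm{S}^bE \to \mathrm{S}^aE$ are unique, the expansion converges absolutely, and the sums on the right form a defining system of seminorms.
    \end{statements}
\end{theorem}
\begin{proof}
    If $f_n$ is a Cauchy sequence, then $U^*f_n$ and $U^*\cc{f_n}$ converge in $\Ch$, uniformly for $U$ in each $G_R$. Convergence in $\Ch$ implies pointwise convergence, so $\Alg$ is complete. Lemma~\ref{lemma:Covariance} and Proposition~\ref{proposition:Estimate} give
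    \begin{equation}
        \label{eq:InvariantEstimate}
        \sn_R\big(C_\kappa(f, g)\big) \le [\kappa]\, t^{-|\kappa|}\, \sn_{c_0tR}(f)\, \sn_{c_0tR}(g).
    \end{equation}
    This covers products and Poisson brackets. The second part follows as in Corollary~\ref{corollary:ChartAlgebra}, with associativity inherited from $\Ch$. By \eqref{eq:Momentum}, $J_X$ is a polynomial of degree at most three whose kernels are bounded by a multiple of $\norm{X}_\res$. With \eqref{eq:MomentumCovariant} it follows that $X \mapsto J_X$ maps $\mathfrak{g}_\CC$ continuously into $\Alg$. The $J_X$ include all matrix entries of $\xi$, and $\xi$ determines $z$. This completes the first part. The third part follows from Lemma~\ref{lemma:Covariance} and \eqref{eq:Equicontinuous}, and the fourth from \eqref{eq:Extension}.

    Let $\dim E < \infty$. Then $w(\lambda) \le r^{|\lambda|/2}$, and $\Ch$ is the space of all entire functions on $E^\dagger \times E$ with its usual topology. Formula \eqref{eq:Projection} identifies $E^\dagger \times E$ with the big cell $\Omega_0 \subseteq \Omega$, the Zariski open set of those $P$ whose kernel is a graph over $H_1$. The complement of the union of the $G$-translates of $\Omega_0$ is a proper $G$-invariant analytic subset. It is thus $G_\CC$-invariant and hence empty. A function $f \in \Alg$ extends holomorphically to each translate. Two such extensions agree, since the overlap is connected and contains $\DD$. So $f \in \mathcal{O}(\Omega)$. Conversely, the sets $G_R$ are compact, and $P \mapsto \mathsf{g}P^\dagger\mathsf{g}$ is an antiholomorphic involution of $\Omega$ fixing $\DD$. Hence $\mathcal{O}(\Omega)$ maps continuously into $\Alg$, and the open mapping theorem gives the fifth part.

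    Finally let $H_2 = \CC$. Then $w = 1$ and $1 + x\xi = (1 - \norm{z}^2)^{-1}$. Put $M = \max(a, b)$. By \eqref{eq:Projection}, a single term of \eqref{eq:BallExpansion} equals $\tr(\hat AP^{\otimes M})$ for an operator $\hat A$ on $(H_1 \oplus \CC)^{\otimes M}$ with $\norm{\hat A} \le \norm{A_{ab}}$. Its complex conjugate has the same form. Pulling back by $U \in G_R$ increases $\norm{\hat A}$ by a factor of at most $R^{2M}$. Now split the column in \eqref{eq:Projection} into three summands and the row into two. This writes $\tr(\hat AP^{\otimes M})$ as a sum of $6^M$ monomials of degree at most $3M$, with kernels of norm at most $\norm{\hat A}$. So the seminorm $\sn_R$ of the term is at most $(6R^5)^M\norm{A_{ab}}$, and \eqref{eq:BallExpansion} converges absolutely in $\Alg$.

    The term $(a, b)$ has weight $b - a$ under $z \mapsto \E^{\I t}z$, and for $a \le b$ it equals $\SP{x^a, A_{ab}\xi^b}$. Hence $A_{ab}$ must be the kernel of bidegree $(a, b)$ of $f \in \Ch$ if $a \le b$. Likewise it must be the adjoint of the kernel of bidegree $(b, a)$ of $\cc{f} \in \Ch$ if $a > b$. For a given $f \in \Alg$ we define $A_{ab}$ in this way. Then $\sum R^{a+b}\norm{A_{ab}} \le 2\sn_R(f)$, and the sum \eqref{eq:BallExpansion} has the same Fourier components as $f$. This proves the last part.
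\end{proof}

\begin{remark}
    For finite $n$, the algebra of \cite{BW} consists of those series \eqref{eq:BallExpansion} for which $\max(a, b)!^{\,s}\norm{A_{ab}}$ is bounded for every $s < 1$, and the algebra of \cite{KRSW} is all of $\Alg$. Their nuclearity cannot persist in infinite dimensions. Indeed, $\ell_y = \SP{y^\dagger, \xi}$ satisfies $(\ell_y \star \cc{\ell_y})(0) = \norm{y}^2/\nu$. So any topology for which $J$, $\star$ and $\delta_0$ are continuous induces the Hilbert topology on this copy of $E$.

    The $f$ for which all $U^*f$ and $U^*\cc{f}$ are polynomials of bounded degree form a subalgebra on which \eqref{eq:Star} terminates. It is dense in the situations \textit{v.)} and \textit{vi.)}. We do not know whether it is dense in general, and we shall not need this.
\end{remark}

\section{Further properties of $\widehat{\mathcal{A}}(\mathbb{D})$}
\label{sec:Further}

\subsection{The $G$-symmetry}

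For $X \in \mathfrak{g}$ let $\Lie_Xf = \frac{\mathrm{d}}{\mathrm{d}t}\big|_{t=0}(\E^{tX})^*f$, the derivative being taken pointwise. A map into a Fréchet space is called smooth if all iterated directional derivatives exist and are jointly continuous.

\begin{theorem}
    \label{theorem:Symmetry}
    The action $G \times \Alg \to \Alg$ is smooth. For allowed $\hbar$ and $X \in \mathfrak{g}$ one has
    \begin{equation}
        \label{eq:Inner}
        J_X \star f - f \star J_X = 2\hbar\, \Lie_Xf.
    \end{equation}
\end{theorem}
\begin{proof}
    By \eqref{eq:MomentumCovariant} and invariance it suffices to check \eqref{eq:Inner} at the origin. There the two series \eqref{eq:Leaves} of $J_X$ are $\SP{X_{21}, \eta}$ and $-\SP{\zeta, X_{12}}$, with $X_{21} = X_{12}^\dagger$. Hence the commutator equals $\frac1\nu\big(\SP{X_{12}^\dagger, v_1} + \SP{u_1, X_{12}}\big)$, where $u_1$ and $v_1$ belong to $f$. This is $\frac1\nu$ times the derivative of $f$ in the direction $X_{12}$, which is the value at $0$ of the vector field of $X$.

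    It follows that $(X, f) \mapsto \Lie_Xf$ is a continuous bilinear map into $\Alg$. Pointwise on $\DD$ we have
    \[
        (\E^X)^*f - f = \int_0^1 (\E^{tX})^*\Lie_Xf\, \mathrm{d}t
        = \Lie_Xf + \int_0^1 (1 - t)(\E^{tX})^*\Lie_X^2f\, \mathrm{d}t.
    \]
    Let $\norm{X}_\res \le 1$, so that $\E^{tX} \in G_3$. Applying \eqref{eq:Equicontinuous} and Lemma~\ref{lemma:Fatou} to Riemann sums gives
    \[
        \sn_R\big((\E^X)^*f - f\big) \le \sn_{3R}(\Lie_Xf),
        \qquad
        \sn_R\big((\E^X)^*f - f - \Lie_Xf\big) \le \sn_{3R}(\Lie_X^2f).
    \]
    Together with \eqref{eq:Equicontinuous}, this shows that the action is continuous and that its derivative at $(U, f)$ in the direction $(XU, g)$ is $U^*(\Lie_Xf + g)$. The derivative is thus the action itself composed with a smooth map. Smoothness follows by induction.
\end{proof}

Differentiating \eqref{eq:MomentumCovariant} we find
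\[
    J_X \star J_Y - J_Y \star J_X = 2\hbar\big(J_{[Y, X]} + \SP{Y_{21}, X_{12}} - \SP{X_{21}, Y_{12}}\big).
\]
So $\Alg$ realizes the restricted Lie algebra together with its Schwinger term.

\subsection{The dependence on $\hbar$}

For $v \in \Pi_\kappa\mathrm{S}^kE$ built from finite matrices, $f_v = \SP{v^\dagger, \xi^k}$ is a polynomial in finitely many $J_X$. It therefore belongs to $\Alg$, and
\begin{equation}
    \label{eq:TestFunctions}
    (f_v \star \cc{f_v})(0) = \frac{k!}{(\nu)_\kappa}\norm{v}^2.
\end{equation}
By \eqref{eq:BasicBounds}, the modulus of this number agrees with $w(\kappa)^2\norm{v}^2 = \norm{f_v}_1^2$ up to exponential factors. This explains our choice of the weights.

\begin{theorem}
    \label{theorem:Hbar}
    Let $f, g \in \Alg$.
    \begin{statements}
    \item The map $\hbar \mapsto f \star g \in \Alg$ is holomorphic on the allowed values. Every other $\hbar \ne 0$ is a pole for suitable $f$ and $g$.
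    \item For each $m \in \mathbb{N}$ there is a constant $c_m$, depending only on $m$, such that for $d_\nu \ge \delta > 0$ and $R' = 128\, c_0R/\delta$ one has
        \[
            \sn_R\Big(f \star g - \sum_{|\kappa| < m}\frac{C_\kappa(f, g)}{(\nu)_\kappa}\Big)
            \le c_m|\hbar|^m\, \sn_{R'}(f)\, \sn_{R'}(g).
        \]
        In particular, $f \star g \to fg$ and $\frac{1}{\I\hbar}(f \star g - g \star f) \to \{f, g\}$ in $\Alg$ as $\hbar \to 0$ with $d_\nu \ge \delta$.
    \end{statements}
\end{theorem}
\begin{proof}
    The terms of \eqref{eq:Star} are rational in $\hbar$, and by \eqref{eq:InvariantEstimate} and \eqref{eq:BasicBounds} the convergence is uniform for $d_\nu \ge \delta$. The poles are visible in \eqref{eq:TestFunctions}. For the second part we claim that
    \[
        |(\nu)_\kappa| \ge (\delta/32)^k\, [\kappa]\, \big(|\nu|/4k\big)^m
        \quad\text{for } k = |\kappa| \ge m.
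    \]
    If $|\nu| \le 4k$, this follows from \eqref{eq:BasicBounds}. Otherwise each of the $k$ factors of $(\nu)_\kappa$ has modulus at least $|\nu|/2 \ge k \cdot |\nu|/4k$, and the claim follows from $[\kappa] \le k^k$. Now \eqref{eq:InvariantEstimate} with $t = 128/\delta$ gives the estimate with $c_m = \sum_k 2^{-k}(8k)^m$.
\end{proof}

In finite rank this covers the limit $\hbar \to 0^+$. In infinite rank it covers all nonreal rays, and real sequences such as $\nu \in \frac14 + \mathbb{N}$.

\subsection{Positivity of the evaluation functionals}

\begin{proposition}
    \label{proposition:Positivity}
    Let $\hbar$ be real and allowed, and let $z \in \DD$. Then $\delta_z$ is a positive functional on $\Alg$ if and only if $r < \infty$ and $\frac{1}{2\hbar} > \theta(r - 1)$. For the Hilbert ball this means $\hbar > 0$.
\end{proposition}
\begin{proof}
    By invariance we may take $z = 0$. Then
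    \[
        (\cc{f} \star f)(0) = \sum_\kappa \frac{|\kappa|!}{(\nu)_\kappa}\norm{\Pi_\kappa v_{|\kappa|}}^2.
    \]
    In view of \eqref{eq:TestFunctions}, $\delta_0$ is positive exactly if all $(\nu)_\kappa$ are. This is the case for $\nu > \theta(r-1)$. Conversely, the diagrams with one column force $\nu > \theta i$ for all $0 \le i < r$.
\end{proof}

This matches the disappearance of the continuous part of the Wallach set in infinite rank, known from the work of Neeb and {\O}rsted \cite{NO}.

\section{The critical growth in infinite rank}
\label{sec:Growth}

In this section we test the size of $\Alg$ on entire functions of the momentum coordinates
\[
    \ell_y = \SP{y^\dagger, \xi},
    \qquad
    \cc{\ell_y} = \SP{x, y} + \SP{xyx, \xi},
    \qquad y \in E,
\]
where the bar means conjugation on $\DD$. It turns out that the algebra contains every such function that convergence of the series permits.

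\subsection{Powers of the momentum coordinates}

We set
\[
    M_k(y) = \norm{\ell_y^k}_1 = \sum_{|\kappa| = k} w(\kappa)\norm{\Pi_\kappa y^k}.
\]
If $L$ is structural or one of the maps $Q_z$, then
\begin{equation}
    \label{eq:MProperties}
    \norm{y}^k \le M_k(y),
    \qquad
    M_k(Ly) \le \norm{L}^kM_k(y),
    \qquad
    M_i(y)M_j(y) \lesssim M_{i+j}(y).
\end{equation}
The last inequality follows from $\Pi_\lambda y^i \otimes \Pi_\mu y^j = \sum_\rho (\Pi_\lambda \otimes \Pi_\mu)\Pi_\rho y^{i+j}$ and Lemma~\ref{lemma:Multiplicative}.

\begin{lemma}
    \label{lemma:Powers}
    For each $R$ there is a constant $c_R$ with $\sn_R(\ell_y^k) \le c_R^kM_k(y)$ for all $y$ and $k$.
\end{lemma}
\begin{proof}
    Fix $R$. We call a polynomial $h$, depending on $y$ and on $U_z \in G_R$, \emph{controlled} if for each $S$ there is a $c$, depending only on $R$ and $S$, with $\norm{h^k}_S \le c^kM_k(y)$ for all $k$. Block diagonal elements of $G$ act isometrically on $\Ch$, so we have to show that $U_z^*\ell_y$ and $U_z^*\cc{\ell_y}$ are controlled.

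    Sums and differences of controlled polynomials are controlled, by the binomial formula, \eqref{eq:Estimate} for $\kappa = \emptyset$, and \eqref{eq:MProperties}. If $h$ is controlled, then so is $h^\sharp$. The same holds for $h(x + z^\dagger, \xi)$. Indeed, translating a monomial of type $(\alpha, \beta)$ gives
    \[
        \sum_j\binom{a}{j}\sum_{\lambda, \mu}\big\langle x^{a-j} \otimes (z^\dagger)^j, (\Pi_\lambda \otimes \Pi_\mu)A\xi^b\big\rangle,
    \]
    and in each nonzero term $w(\lambda) \lesssim w(\alpha)$ by Lemma~\ref{lemma:Multiplicative}.

    Next we show that the cubic term $\SP{xyx, \xi}$ is controlled. We may pass to $\SP{xyx, \xi}^\sharp = \SP{x, \xi y^\dagger\xi}$, whose $k$-th power is $\SP{x^k, A\xi^{2k}}$ with $A\xi^{2k} = (\xi y^\dagger\xi)^k$. Let $|\kappa| = k$ and $v \in \Pi_\kappa\mathrm{S}^kE$, and put
    \[
        f = \SP{(y^\dagger)^k, \Pi_\kappa\xi^k}
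        \quad\text{and}\quad
        g = \SP{v^\dagger, \xi^k}.
    \]
    The tensor $v_k$ of $g$ in \eqref{eq:Leaves} is $Q_\xi^{\otimes k}v$, which lies in the range of $\Pi_\kappa$. Hence $C_\kappa(f, g) = k!\, \SP{v^\dagger, A\xi^{2k}}$. Proposition~\ref{proposition:Estimate} now yields
    \[
        k!\sum_\beta w(\beta)\norm{\Pi_\beta A^\dagger v}
        \lesssim [\kappa]\, w(\kappa)^2\, \norm{\Pi_\kappa y^k}\norm{v}
        = k!\, \norm{\Pi_\kappa y^k}\norm{v}.
    \]
    So $w(\beta)\norm{\Pi_\kappa A\Pi_\beta} \lesssim \norm{\Pi_\kappa y^k}$. Multiplying by $w(\kappa)$ and summing over $\kappa$ and $\beta$ proves the claim.

    Put $y' = l_1^{-1}yl_2^{-1}$ and $y'' = Q_zy'$. By \eqref{eq:MProperties} and what we have shown, $\ell_{y'}$, $\ell_{y''}$, the constant $\SP{z^\dagger, y'}$, and their complex conjugates are controlled. Let $h = \SP{z^\dagger y'x + xy'z^\dagger, \xi}$. Multiplying out the block matrices in \eqref{eq:MomentumCovariant} gives
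    \begin{align*}
        U_z^*\cc{\ell_y} &= \cc{\ell_{y'}} + h + \ell_{y''} + \SP{z^\dagger, y'} = \cc{\ell_{y'}}(x + z^\dagger, \xi), \\
        U_z^*\ell_y &= \ell_{y'} + h^\sharp + \cc{\ell_{y''}} + \SP{y'^\dagger, z}.
    \end{align*}
    The first line shows that $U_z^*\cc{\ell_y}$ is controlled, and hence so is $h$. The second line then takes care of $U_z^*\ell_y$.
\end{proof}

For $1 \le p \le 2$ let $E_p \subseteq E$ be the Schatten class, with norm $|y|_p = (\epsilon\tr|y|^p)^{1/p}$, and let $\frac1p + \frac1q = 1$. In terms of matrix units put $e_i = E_{ii}$, or $e_i = E_{2i-1, 2i} - E_{2i, 2i-1}$ for type II. These elements are orthonormal.

\begin{lemma}
    \label{lemma:Schatten}
    For $y \in E_p$ one has $M_k(y) \le 2^k\, k!^{1/(2q)}\, |y|_p^k$.
\end{lemma}
\begin{proof}
    By the singular value decomposition and its symmetric and antisymmetric variants, $y$ is the image of some $\sum_i s_ie_i$ with $s_i \ge 0$ and $\sum_i s_i^p = |y|_p^p$ under a structural contraction. By \eqref{eq:MProperties} we may assume $y = \sum_i s_ie_i$. Then $y^k = \sum_m s^mt_m$, summed over multiindices $m$ with $|m| = k$, where $\norm{t_m}^2 = N_m = k!/m!$.

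    The $t_m$ have distinct weights under the diagonal unitaries, so for fixed $\kappa$ the vectors $\Pi_\kappa t_m$ are orthogonal. The weights of a Schur module are dominated by its highest weight. Hence $\Pi_\kappa t_m \ne 0$ only if $\kappa$ dominates the decreasing rearrangement of $m$. In this case $[\kappa] \ge \prod_i \kappa_i! \ge m!$ by the log-convexity of the factorial. Together with \eqref{eq:BasicBounds} this gives
    \[
        w(\kappa)^2 \le \min\big(N_m, k!^{1/2}\big) \le N_m^{2/p - 1}\, k!^{1/q}.
    \]
    Since $2/p \ge 1$, we conclude that
    \[
        \sum_\kappa w(\kappa)^2\norm{\Pi_\kappa y^k}^2
        \le k!^{1/q}\sum_m \big(N_ms^{pm}\big)^{2/p}
        \le k!^{1/q}\Big(\sum_i s_i^p\Big)^{2k/p}.
    \]
    The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The sharp order of growth}

\begin{theorem}[Critical growth]
    \label{theorem:Growth}
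    Let $\hbar$ be allowed and let $\phi(t) = \sum_k \phi_kt^k$ be entire.
    \begin{statements}
    \item Let $y \in E$ and $f_t = \phi(t\ell_y)$. Then $\phi(\ell_y) \in \Alg$ if and only if the series \eqref{eq:Star} for $(f_t \star \cc{f_t})(0)$ converges absolutely for all $t > 0$. This is always the case if $y$ is of trace class, in particular if $r < \infty$.
    \item Let $r = \infty$ and $1 < p \le 2$. Then the following are equivalent:
        \begin{compactenum}[(a)]
        \item $\phi(\ell_y) \in \Alg$ for all $y \in E_p$.
        \item For all $y \in E_p$ the series \eqref{eq:Star} for $\big(\phi(\ell_y) \star \cc{\phi(\ell_y)}\big)(0)$ converges when its terms are grouped by $|\kappa|$.
        \item There is a constant $c$ with $|\phi(t)| \le c\exp(c|t|^{2q})$ for all $t \in \CC$.
        \end{compactenum}
        For $E_2 = E$ the critical order is $2q = 4$.
    \end{statements}
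\end{theorem}
\begin{proof}
    We have $\norm{\phi(\ell_y)}_R = \sum_k |\phi_k|R^kM_k(y)$. By Lemma~\ref{lemma:Powers}, $\phi(\ell_y) \in \Alg$ is therefore equivalent to
    \[
        \big(|\phi_k|M_k(y)\big)^{1/k} \longrightarrow 0.
        \tag{$*$}
    \]
    The terms of the series at the origin are defined whether or not ($*$) holds. For $f_t$ they are $t^{2k}|\phi_k|^2\, k!\, \norm{\Pi_\kappa y^k}^2/(\nu)_\kappa$. By \eqref{eq:BasicBounds} their moduli are $\big(t^k|\phi_k|w(\kappa)\norm{\Pi_\kappa y^k}\big)^2$ up to exponential factors depending on $\nu$. So absolute convergence for all $t$ is equivalent to ($*$) as well. For $y \in E_1$, condition ($*$) holds by Lemma~\ref{lemma:Schatten}. This proves the first part, and also that (a) implies (b).

    As usual, (c) is equivalent to the existence of a $c$ with
    \[
        |\phi_k| \le c^k\, k^{-k/(2q)} \quad\text{for all } k \ge 1.
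        \tag{$**$}
    \]
    Assume ($**$), and write $y \in E_p$ as $y' + y''$ with $y'$ of finite rank. The binomial formula, \eqref{eq:Estimate} for $\kappa = \emptyset$, and Lemma~\ref{lemma:Schatten} give
    \[
        M_k(y) \le (2c_0)^k\big(|y'|_1 + k^{1/(2q)}|y''|_p\big)^k.
    \]
    Hence the upper limit in ($*$) is at most $2c_0c|y''|_p$, which can be made arbitrarily small. Thus (c) implies (a).

    Finally assume (b). In the rest of the proof $c$ denotes varying constants independent of $k \ge 1$. Put
    \[
        \Phi_k(y, y') = \sum_{|\kappa| = k}\frac{k!}{(\nu)_\kappa}\SP{(y^\dagger)^k, \Pi_\kappa y'^k}.
    \]
    The functions $y \mapsto |\phi_k|^2\Phi_k(y, y)$ are continuous homogeneous polynomials of degree $2k$ on the real Banach space $E_p$. By (b) they are pointwise bounded, so by Baire's theorem they are uniformly bounded on some ball. The polarization formula, based at the center of this ball, gives $|\phi_k|^2|\Phi_k(y, y)| \le c^k|y|_p^{2k}$. Moreover, $\Phi_k(y, y')$ is the $k$-th Fourier coefficient of $t \mapsto \Phi_k(y + \E^{\I t}y', y + \E^{\I t}y')$. Therefore
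    \begin{equation}
        \label{eq:Upper}
        |\phi_k|^2|\Phi_k(y, y')| \le c^k\big(|y|_p + |y'|_p\big)^{2k}.
    \end{equation}

    Let $n = \lceil\sqrt{k}\rceil$ and $e = e_1 + \cdots + e_n$, which is possible since $r = \infty$. We work in the square corner of $E$ of rank $n$. Let $K$ be its compact group of structural isometries, and let $D_\kappa$ be the rank of $\Pi_\kappa$ for this corner. By \cite[Sect.~3]{FK},
    \[
        \norm{\Pi_\kappa e^k}^2 = \frac{k!\, D_\kappa}{(1 + \theta(n-1))_\kappa}.
    \]
    By Schur orthogonality, the functions $L \mapsto \SP{(e^\dagger)^k, \Pi_\kappa(Le)^k}$ are orthogonal in $L^2(K)$, with norms $D_\kappa^{-1/2}\norm{\Pi_\kappa e^k}^2$. Choose a partition $\kappa$ of $k$ inside the $n \times n$ square. Then $0 < (1 + \theta(n-1))_\kappa \le (3n)^k$ and $|(\nu)_\kappa| \le (|\nu| + 2)^kn^k$. Since $n^2 \le 4k$, we obtain
    \[
        \sup_{L \in K}|\Phi_k(e, Le)| \ge \frac{k!^2}{\big(3(|\nu| + 2)n^2\big)^k} \ge c^{-k}k^k.
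    \]
    On the other hand $|e|_p = |Le|_p = n^{1/p}$. So \eqref{eq:Upper} yields $|\phi_k|^2k^k \le c^kk^{k/p}$, which is ($**$).
\end{proof}

\begin{remark}[The Lie ball]
    \label{remark:LieBall}
    It remains to explain why the last irreducible domain in Kaup's list was excluded. The Lie ball in $\CC^n$, $n \ge 3$, has $r = 2$, $\theta = \frac n2 - 1$ and $\Delta = 1 - 2z \cdot \cc{z} + |z \cdot z|^2$. At the origin its Wick star product is again given by \eqref{eq:Star}. The function $f = (z \cdot z)/\Delta$ is the sum of the squares of the momentum coordinates $-\frac12\partial_{\cc{z}_i}\log\Delta$, and it makes sense for $n = \infty$. Its holomorphic Taylor series $z \cdot z$ is of type $(1, 1)$. Formula \eqref{eq:FK} at $\nu = -1$ shows that $C_{(1,1)}(f, \cc{f})(0) = \frac n2$. Hence
    \[
        (f \star \cc{f})(0) = \frac{n/2}{\nu(\nu + 1 - n/2)}
        \quad\text{and}\quad
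        (\cc{f} \star f)(0) = 0.
    \]
    The coefficient of $\hbar^2$ diverges for $n \to \infty$. If instead the limit is taken at fixed $\hbar$, the commutator tends to $-2\hbar$, although $\{f, \cc{f}\}(0) = 0$. So in neither order do the limits give a deformation quantization of an algebra containing $f$.
\end{remark}

\appendix

\section{Estimates for Young diagrams}
\label{sec:Young}

In this appendix $\lambda$ is an arbitrary partition of $k$, $\lambda'$ is its transpose, and $H_\lambda$ is the product of its hook lengths.

\begin{lemma}
    \label{lemma:Young}
    The quantities \eqref{eq:Weights} satisfy the following estimates.
    \begin{statements}
    \item $k!^{1/2} \le [\lambda] \le k!$ and $[\lambda] \ge \prod_i \lambda_i!$. If $\lambda$ has at most $r$ rows, then $[\lambda] \ge k!/r^k$.
    \item $4^{-k}[\lambda] \le H_\lambda \le \E^{3k}[\lambda]$.
    \item If $\lambda$ has at most $r$ rows, then $(d_\nu/32)^k[\lambda] \le |(\nu)_\lambda| \le (|\nu| + 2)^k[\lambda]$.
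    \end{statements}
\end{lemma}
\begin{proof}
    If the boxes are ordered by $\max(i, j)$, the $m$-th box has $\max(i, j) \ge \sqrt{m}$. If they are ordered row by row, it has $\max(i, j) \le ij \le m$. The remaining claims of the first part follow from $\max(i, j) \ge j$ and the multinomial theorem.

    Cut the diagram into the row segments $\{(i, j) \mid j \ge i\}$ and the column segments $\{(i, j) \mid i > j\}$. Let $F$ be the product of the factorials of their lengths. A segment of length $m$ in row $i$ contributes $\binom{\lambda_i}{m}m!$ to $[\lambda]$, and one in column $j$ contributes $\binom{\lambda'_j}{m}m!$. Hence $[\lambda] \le 4^kF$. The hook of a box contains the rest of its segment, so $H_\lambda \ge F \ge 4^{-k}[\lambda]$.

    For the upper bound let $n$ be the side of the largest square contained in $\lambda$. A box with $j > n$ has hook length at most $\lambda_i - j + n$. So these boxes of row $i$ contribute at most $\prod_{j = n+1}^{\lambda_i} j$ to $H_\lambda$, which is their contribution to $[\lambda]$. The boxes with $i > n$ are treated in the same way. Inside the square the hook lengths are at most $\lambda_i + \lambda_j'$, so their mean is at most $2k/n$. Their product is thus at most $(2k/n)^{n^2} \le \E^{2k}n^{n^2}$. The square contributes at least $n!^n \ge \E^{-k}n^{n^2}$ to $[\lambda]$. This proves the second part.

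    The upper bound in the third part holds factor by factor. Along a segment, the factors of $(\nu)_\lambda$ form an arithmetic progression with step of modulus at least $\frac12$, and each of them has modulus at least $d_\nu$. The $l$-th smallest modulus is therefore at least $\max(d_\nu, \frac{l-1}{4}) \ge d_\nu l/8$. It follows that $|(\nu)_\lambda| \ge (d_\nu/8)^kF \ge (d_\nu/32)^k[\lambda]$.
\end{proof}

\end{document}
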